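\documentclass[a4paper]{amsart}

\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{fact*}{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\Fr}{Fra\"{i}ss\'{e}}

\title[Continuum-many ultrahomogeneous hypertournaments]{A short construction of continuum-many ultrahomogeneous hypertournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Sullivan recently proved that in every arity $k \geq 3$ the countable ultrahomogeneous $k$-hypertournaments fall into $2^{\aleph_0}$ isomorphism types. We give a short, self-contained proof which treats all arities at once and involves no calculation. It rests on the observation that every non-empty finite $k$-hypertournament can be made pair-cancelling by adding $k$ vertices.
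\end{abstract}

\maketitle

\section{Introduction}

The structures studied in this note are obtained by orienting $k$-element sets in the way that a tournament orients pairs.

\begin{defn}
    Let $k \geq 2$. The enumerations of a $k$-element set fall into two classes under even permutations, called its \emph{orientations}. A \emph{$k$-hypertournament} is a set $T$ with a choice of orientation for each of its $k$-subsets. We regard it as a structure with one $k$-ary relation $R$, consisting of the tuples in the chosen orientations.

    Equivalently, $R$ holds only on tuples with distinct entries, and every substructure with $k$ elements has the alternating group as its automorphism group.
\end{defn}

A relational structure is \emph{ultrahomogeneous} if each isomorphism between two of its finite substructures is the restriction of an automorphism. Our aim is a simpler proof of the following theorem.

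\begin{thm}[Sullivan, {\cite{Sul26}}] \label{t: main}
    Let $k \geq 3$. Up to isomorphism, the number of countably infinite ultrahomogeneous $k$-hypertournaments is $2^{\aleph_0}$.
\end{thm}

\subsection{Motivation and background}

Lachlan (\cite{Lac84}) showed that there are just three countably infinite ultrahomogeneous tournaments. In arity $3$, Cherlin found four examples defined by constraints on four vertices (see \cite{CHKN21}), and he asked whether some arity admits infinitely many examples (\cite[Appendix B, Problem 24]{Che22}). Theorem \ref{t: main} settles this question.

Sullivan's proof follows the method of Henson (\cite{Hen72}), in which one forbids arbitrary subsets of an infinite antichain of finite structures. He introduces \emph{pair-cancelling} hypertournaments (crediting the ternary case to an argument produced by ChatGPT), and shows that forbidding any family of them gives an amalgamation class. Kone\v{c}n\'{y} (\cite{Kon26}) has since proved that these classes are Ramsey when freely ordered, and conjectures that, apart from the even hypertournaments and the circular order, they account for all countably infinite ultrahomogeneous examples with $k \geq 3$.

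The difficulty lies in finding an infinite antichain of pair-cancelling hypertournaments. The only earlier construction we know is that of \cite[Sections 3--4]{Sul26}, which is also the one quoted in \cite{Kon26}. There, a version of Henson's tournaments is converted into $k$-hypertournaments by summing edge directions modulo $2$, and a parity argument shows that the results are pair-cancelling. Two identities, one for odd $k$ and one for even $k$, reduce the antichain property to arity $3$. That case is then handled by locating and counting the copies of a four-vertex configuration $H_4$, both in the structures themselves and in their proper substructures. The proof below needs none of these steps.

\subsection{Structure of the paper and proof outline}

The idea is to arrange the two required properties separately. Section \ref{s: p-c} recalls pair-cancelling hypertournaments and their amalgamation. In Section \ref{s: ext} we show that adding $k$ suitable vertices makes any non-empty finite $k$-hypertournament pair-cancelling. It then suffices to find an antichain which cannot be spoilt by $k$ extra vertices. In Section \ref{s: ac} we take $k+1$ disjoint cycles of length $n$, built from copies of a fixed hypertournament $H$. Under any embedding, one of the $k+1$ cycles misses the $k$ extra vertices of the target, and this cycle determines $n$.

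The material in Section \ref{s: p-c} is known, and is included with proofs. The use of an antichain in the final step is Henson's, and it is folklore that cycles form an antichain. Using copies of a small configuration to obstruct embeddings is an idea from \cite{Sul26}. What is new here is Lemma \ref{l: ext} and the antichain built from it. The only result we use without proof is \Fr's theorem, in the following form (see \cite[Section 7.1]{Hod93}).

\begin{fact*}
    Let $\mc{K}$ be a class of finite structures in a finite relational language. Suppose that $\mc{K}$ is closed under isomorphism and substructures, has arbitrarily large members, and has the amalgamation property (including over the empty structure). Then there is a countably infinite ultrahomogeneous structure whose finite substructures are, up to isomorphism, exactly the members of $\mc{K}$.
\end{fact*}

\textbf{LLM disclosure.} The argument and text of this note were produced by a large language model.

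\section{Pair-cancelling hypertournaments} \label{s: p-c}

From now on $k \geq 3$ is fixed, and ``hypertournament'' means ``$k$-hypertournament''.

\begin{defn}[{\cite[Definition 2.1]{Sul26}}]
    Let $v, w$ be distinct vertices of a hypertournament $T$. The pair $\{v, w\}$ is \emph{cancelled} in $T$ if, however $T \setminus \{v, w\}$ is linearly ordered, $R(\bar{u}, v, w)$ holds for some increasing $(k-2)$-tuple $\bar{u}$ from this set and fails for another. We call $T$ \emph{pair-cancelling} if $|T| > k$ and all its pairs are cancelled.
\end{defn}

Exchanging $v$ and $w$ negates $R(\bar{u}, v, w)$, so the condition is symmetric in $v, w$. The following is immediate from the definition.

\begin{rem} \label{r: local}
    Whether $\{v, w\}$ is cancelled depends only on the orientations of the $k$-sets containing both $v$ and $w$. A pair which is cancelled in a substructure of $T$ is cancelled in $T$.
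\end{rem}

\begin{eg}[{\cite{CHKN21}, \cite[Example 2.3]{Sul26}}] \label{e: H}
    Let $\bar{c}$ be a tuple of $k+1$ distinct vertices. Define a hypertournament $H(\bar{c})$ on these vertices by letting $R(\bar{v})$ hold exactly when $\bar{v}$, followed by the one vertex that it omits, is an even permutation of $\bar{c}$. We write $H$ for its isomorphism type, which is usually denoted $H_{k+1}$.

    Then $H$ is pair-cancelling. Indeed, given distinct $v, w$ and a linear order on the other $k-1 \geq 2$ vertices, list those vertices in increasing order as $u, u', \bar{t}$. The tuples $(u, \bar{t})$ and $(u', \bar{t})$ are increasing. As $(u, \bar{t}, v, w, u')$ and $(u', \bar{t}, v, w, u)$ differ by a transposition, exactly one of $R(u, \bar{t}, v, w)$ and $R(u', \bar{t}, v, w)$ holds.
\end{eg}

The next lemma is the content of \cite[Proposition 2.5]{Sul26}. We avoid an induction by choosing a least pair, as in \cite[Proposition 3.3]{Kon26}.

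\begin{lem} \label{l: amalg}
    Let $B, C$ be finite hypertournaments which agree on $B \cap C$. Then they have a common extension to a hypertournament on $B \cup C$ in which each pair-cancelling substructure is contained in $B$ or in $C$.
\end{lem}
\begin{proof}
    Order $B \cup C$ linearly. For a subset $U$ contained in neither $B$ nor $C$, let $b_U$ and $c_U$ be the least elements of $U \setminus C$ and $U \setminus B$. If $|U| = k$, orient $U$ by $(\bar{u}, b_U, c_U)$, where $\bar{u}$ lists the rest of $U$ in increasing order.

    Let $F$ be a substructure contained in neither $B$ nor $C$. Every $k$-set $U$ with $\{b_F, c_F\} \sub U \sub F$ has $b_U = b_F$ and $c_U = c_F$. So $R(\bar{u}, b_F, c_F)$ holds for all increasing $(k-2)$-tuples $\bar{u}$ in $F \setminus \{b_F, c_F\}$, and $\{b_F, c_F\}$ is not cancelled in $F$.
\end{proof}

\section{Making a hypertournament pair-cancelling} \label{s: ext}

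\begin{lem} \label{l: ext}
    Every non-empty finite hypertournament $X$ is a substructure of a pair-cancelling hypertournament $X^+$ with $|X^+ \setminus X| = k$.
\end{lem}
\begin{proof}
    Let $\bar{p} = (p_1, \dots, p_k)$ be new vertices. We keep the orientations within $X$, and orient the other $k$-sets as follows.
    \begin{enumerate}
        \item For each $x \in X$, orient the $k$-subsets of $\{p_1, \dots, p_k, x\}$ as in $H(\bar{p}, x)$.
        \item For each pair $\{x, y\} \sub X$, listed in either order, orient those $k$-subsets of $\{p_1, \dots, p_{k-1}, x, y\}$ which contain both $x$ and $y$ as in $H(p_1, \dots, p_{k-1}, x, y)$.
        \item Orient any remaining $k$-sets arbitrarily.
    \end{enumerate}
    These instructions are consistent. The set $\{p_1, \dots, p_k\}$ receives the orientation of $\bar{p}$ for every $x$. Each other set oriented in (1) meets $X$ in exactly $\{x\}$, and each set oriented in (2) meets $X$ in exactly $\{x, y\}$, so no other set is oriented twice. As $k \geq 3$, none of these sets lies within $X$.

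    Now apply Example \ref{e: H} and Remark \ref{r: local}. Every pair containing a new vertex is cancelled by (1), and every pair within $X$ is cancelled by (2).
\end{proof}

\section{An antichain of pair-cancelling hypertournaments} \label{s: ac}

\subsection{Necklaces}

For $n \geq 3$, a \emph{necklace of length $n$} is a set system isomorphic to the one on $\Z/kn\Z$ whose \emph{blocks} are the $(k+1)$-sets
\[
    \{ki,\; ki+1,\; \dots,\; ki+k\}, \qquad i \in \Z/n\Z.
\]
Only the two end vertices of a block belong to any other block, and two distinct blocks meet exactly when their indices are consecutive modulo $n$. So the intersection graph of the blocks is a cycle of length $n$.

\begin{lem} \label{l: necklaces}
    For each $n \geq 3$, there is a hypertournament $X_n$ on the disjoint union of $k+1$ necklaces of length $n$ whose substructures isomorphic to $H$ are exactly the blocks.
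\end{lem}
\begin{proof}
    We add the blocks one at a time, starting from the empty hypertournament. Suppose that $Y$ is a hypertournament on the union of the blocks added so far, and that these blocks are its only copies of $H$. Put a copy of $H$ on the next block $B$. Since $|Y \cap B| \leq 2 < k$, the structures $Y$ and $B$ agree on their intersection, and we amalgamate them by Lemma \ref{l: amalg}. As $H$ is pair-cancelling, each copy of $H$ in the amalgam lies in $Y$ or equals $B$.
\end{proof}

\subsection{The main theorem}

For each $n \geq 3$, fix a pair-cancelling extension $X_n^+$ of $X_n$ as in Lemma \ref{l: ext}.

\begin{prop} \label{p: antichain}
    Let $m, n \geq 3$. If $X_m^+$ embeds in $X_n^+$, then $m = n$.
\end{prop}
\begin{proof}
    Let $f \colon X_m^+ \to X_n^+$ be an embedding. There are $k+1$ disjoint necklaces in $X_m$, and only $k$ vertices in $X_n^+ \setminus X_n$, so $f$ maps one of these necklaces into $X_n$. Its $m$ blocks are sent to distinct copies of $H$ in $X_n$, that is, to distinct blocks of $X_n$, and consecutive blocks have intersecting images. Hence the intersection graph of the blocks of $X_n$ contains a cycle of length $m$. This graph is a disjoint union of cycles of length $n$, so $m = n$.
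\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
    For $S \sub \{3, 4, 5, \dots\}$, let $\mc{K}_S$ be the class of finite hypertournaments in which no $X_n^+$ with $n \in S$ embeds. This class is closed under isomorphism and substructures. Each $X_n^+$ is pair-cancelling, so if $B, C \in \mc{K}_S$ agree on their (possibly empty) intersection, then the amalgam on $B \cup C$ from Lemma \ref{l: amalg} is again in $\mc{K}_S$. Thus $\mc{K}_S$ has the amalgamation property and, as it contains the one-vertex hypertournament, it has arbitrarily large members.

    \Fr's theorem gives a countably infinite ultrahomogeneous structure $M_S$ whose finite substructures are, up to isomorphism, the members of $\mc{K}_S$. In particular, $M_S$ is a hypertournament. By Proposition \ref{p: antichain}, $X_n^+$ embeds in $M_S$ if and only if $n \notin S$. So the $2^{\aleph_0}$ structures $M_S$ are pairwise non-isomorphic. There cannot be more isomorphism types, since a countable set carries at most $2^{\aleph_0}$ relations of arity $k$.
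\end{proof}

\end{document}
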